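\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\usepackage[nameinlink,capitalise,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}

\title{Nonisomorphic Graphs Can Share All but $n/e^{\sqrt{\ln n}}$ of Their Cards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cards of a graph are its vertex-deleted subgraphs. Ivanov recently showed that two nonisomorphic
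graphs can have any fixed fraction $\alpha<1$ of their cards in common. On $n$ vertices, the fraction
left unmatched by his bound is at least of order $\ln\ln n/\ln n$. We first show, in a two-round
example, that his parity argument can be applied again to the cards it fails to match. We then iterate
this step and construct, for every large $n$, connected nonisomorphic $n$-vertex graphs with equal
degree sequences that share all but
\[
 n\exp\Bigl(-(1-o(1))\sqrt{\ln n\,\ln\ln n}\Bigr)
\]
cards. The unmatched fraction is thus eventually smaller than every fixed power of $1/\ln n$. The
graphs have $n+o(n)$ edges, and the same bound holds for their edge-deleted subgraphs.
\end{abstract}

\section{Introduction}\label{sec:intro}
Graphs in this paper are finite and simple. The \emph{deck} of $G$ is the multiset of isomorphism types
of its \emph{cards} $G-v$, $v\in V(G)$. We write $b(G,H)$ for the size of the multiset intersection of
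the decks of $G$ and $H$, and $B(n)$ for the largest value of $b(G,H)$ over nonisomorphic graphs of
order $n$.

\citet{BBF10} proved that $B(n)\ge2\lfloor(n-1)/3\rfloor$ and conjectured equality for large $n$.
\citet{Iva26} disproved this conjecture. For each even $r\ge4$ he gave a family whose fraction of
common cards is asymptotically at least $1-1/r$, and he deduced that $\limsup B(n)/n=1$. To our
knowledge this is the best previous lower bound. His families contain an auxiliary graph whose order is
superexponential in $r$. Consequently, however $r$ is chosen, his bound leaves at least
$(\frac12-o(1))\,n\ln\ln n/\ln n$ cards unmatched (see \cref{sec:comparison}). We prove that
\begin{equation}\label{eq:main}
 B(n)\ge n-n\exp\Bigl(-(1-o(1))\sqrt{\ln n\,\ln\ln n}\Bigr)
\end{equation}
as $n\to\infty$ through all integers. As in \citet{Iva26}, the graphs are connected and have equal
degree sequences. The gain comes from nesting many rounds of the parity argument, so that the
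unmatched fractions of the rounds multiply.

The Reconstruction Conjecture of Kelly and Ulam says that $B(n)<n$ for all $n\ge3$. The bound
\eqref{eq:main} is consistent with that conjecture and does not decide it.

\section{The first case of nesting: two rounds}\label{sec:two}
In Ivanov's graphs, $r$ classes of interchangeable vertices have consecutive sizes, and an auxiliary
graph records the sign of a permutation of the classes. A deletion from any class except the smallest
makes two sizes equal, after which the sign cannot be read. We extend this idea in three steps.
\begin{enumerate}
\item Nearly all the deletions that leave the sign readable produce the same card. Call the intact
object $X$ and this card $Y$.
\item Arrange many copies of $X$ in rows, and replace $0,1,2,\ldots$ of them by $Y$ in successive rows.
Record only the product of the signs of all the copies and the sign of the order of the rows.
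\item A deletion that erases the sign of one copy erases the product. A deletion that turns an $X$
into a $Y$ makes two rows alike, and so also erases the product, unless it occurs in the last row.
\end{enumerate}

We describe this with permutation groups and postpone the graphs to \cref{sec:general}. A
\emph{signed group} is a triple $\cS=(\Omega,\Gamma,\chi)$, where $\Omega$ is a finite nonempty set of
\emph{ports}, $\Gamma\le\Sym(\Omega)$, and $\chi\colon\Gamma\to\{\pm1\}$ is a homomorphism. An element
$\gamma$ is \emph{odd} if $\chi(\gamma)=-1$; this need not be its parity as a permutation of $\Omega$.
Two subsets of $\Omega$ are \emph{equivalent} if an element of $\Gamma$ maps one onto the other. A set
$A\subseteq\Omega$ is \emph{chiral} if no odd element maps $A$ onto itself. A port $v$ is \emph{good
for $A$} if $v\notin A$ and the set $A+v=A\cup\{v\}$ is not chiral. In the graphs, $A$ will be the set
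of ports that are one pendant vertex short, and good ports will supply the common cards.

Let $\cT=(I,W,\psi)$ be a second signed group. The \emph{wreath product} $\cS\wr\cT$ has port set
$I\times\Omega$. Its group consists of the maps
\[
 (i,\omega)\longmapsto(\pi(i),\gamma_i(\omega)),\qquad \pi\in W,\quad \gamma_i\in\Gamma\ \ (i\in I),
\]
and the sign of such a map is $\psi(\pi)\prod_{i\in I}\chi(\gamma_i)$. This sign is a homomorphism,
because composition multiplies each $\gamma_i$ of one map by exactly one $\gamma_{i'}$ of the other.
We identify $A\subseteq I\times\Omega$ with its list of \emph{blocks}
$A_i=\{\omega:(i,\omega)\in A\}$.

\begin{lemma}[Rules for wreath products]\label{lem:rules}
Let $A,A'\subseteq I\times\Omega$.
\begin{enumerate}
\item[(a)] Suppose that all blocks of $A$ are chiral and that blocks of equal size are equal. If $\psi$
is trivial, or if the blocks have distinct sizes, then $A$ is chiral.
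\item[(b)] If $\omega$ is good for $A_i$, then $(i,\omega)$ is good for $A$.
\item[(c)] If some $\pi\in W$ makes $A_i$ equivalent to $A'_{\pi(i)}$ for every $i$, then $A$ is
equivalent to $A'$.
\item[(d)] If $\cT=(I,\Sym(I),\sgn)$ and $A_i$ is equivalent to $A_{i'}$ for some $i\ne i'$, then $A$
is not chiral.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) An element preserving $A$ satisfies $\gamma_iA_i=A_{\pi(i)}$ for all $i$. These two blocks have
the same size, so $\gamma_iA_i=A_i$ and hence $\chi(\gamma_i)=1$. Moreover $\psi(\pi)=1$, since either
$\psi$ is trivial or $\pi$ is the identity.

(b) Act on block $i$ by an odd element preserving $A_i+\omega$, and fix all other ports.

(c) Choose each $\gamma_i$ so that $\gamma_iA_i=A'_{\pi(i)}$.

(d) Let $\alpha A_i=A_{i'}$. Take $\pi=(i\;i')$, $\gamma_i=\alpha$, $\gamma_{i'}=\alpha^{-1}$, and the
identity in every other block. This element preserves $A$ and has sign
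$-\chi(\alpha)\chi(\alpha^{-1})=-1$.
\end{proof}

Let $\cS_0$ be the trivial signed group on a single port. For this section, fix $k\ge2$ and let one
\emph{round} replace $\cS$ by
\[
 \bigl(\cS\wr([k],\Sym([k]),1)\bigr)\wr(\{0,1\},\Sym(\{0,1\}),\sgn).
\]
The result has two rows, numbered $0$ and $1$, each containing $k$ copies of the old port set. One
round makes half of the ports good. The second round recovers about half of the rest.

\begin{proposition}\label{prop:two}
Two rounds applied to $\cS_0$ give a signed group on $4k^2$ ports with a chiral set for which at least
$3k^2-2k$ ports are good.
\end{proposition}
\begin{proof}
After one round there are two rows of $k$ ports, and an element is odd exactly when it exchanges the
rows. Let $X_1$ consist of one port of row $1$, and let $Y_1$ consist of two ports of row $1$. Both
sets are chiral. The $k$ ports of row $0$ are good for $X_1$. For each of the $k-1$ ports $v\notin X_1$
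of row $1$, the set $X_1+v$ is equivalent to $Y_1$.

In the second round, define $X_2$ by placing $Y_1$ in one copy in row $1$ and $X_1$ in the other $2k-1$
copies. Two applications of \cref{lem:rules}(a) show that $X_2$ is chiral. By (b), each copy carrying
$X_1$ contains $k$ good ports. Now take any of the $k$ copies in row $0$, and add to it one of the
$k-1$ ports that make $X_1$ equivalent to $Y_1$. The two rows become equivalent by (c), so this port
is good by (d). Altogether there are at least $k(2k-1)+k(k-1)$ good ports.
\end{proof}

\section{General construction and proof}\label{sec:general}
The general construction uses $h$ rounds with $r$ rows each and leaves a fraction $O(r^{-h})$ of the
ports not good. Its size is governed by the cost of representing a signed group by a graph, so we begin
there.

A \emph{selector} for $(\Omega,\Gamma,\chi)$ is a connected graph $F$ with a vertex coloring, not
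necessarily proper, that has the following properties. One color class is $\Omega$. Another consists of
two \emph{poles} $s^+$ and $s^-$. Every color-preserving automorphism acts on $\Omega$ as some
$\gamma\in\Gamma$ and sends $s^a$ to $s^{\chi(\gamma)a}$, where we identify $\pm$ with $\pm1$.
Finally, every $\gamma\in\Gamma$ arises in this way. Put
\[
 \rho(F)=\frac{|V(F)|}{|\Omega|},\qquad \kappa(F)=\text{the number of colors of }F,
\]
and call $F$ \emph{sparse} if $|E(F)|\le2|V(F)|$. The path $\omega\,s^+s^-$, where $\omega$ is the
single port, is a sparse selector for $\cS_0$ with $\rho=3$ and $\kappa=2$.

For a wreath product we must multiply the signs of the copies. A chain of the parity gates of
\citet{CFI92} does this, but it singles out an order of the copies. We restore the symmetry by using
one chain for each element of $W$.

\begin{lemma}[Selectors for wreath products]\label{lem:selector}
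Let $F$ be a sparse selector for $\cS$, and let $\cT=(I,W,\psi)$ with $|I|=m$. Then $\cS\wr\cT$ has a
sparse selector $F'$ with
\[
 \rho(F')\le\rho(F)+10|W|,\qquad \kappa(F')=\kappa(F)+2m+3.
\]
\end{lemma}
\begin{proof}
Take $I=[m]$. Start with disjoint copies $F_1,\ldots,F_m$ of $F$, all colored as $F$ is, and write
$s_i^\pm$ for the poles of $F_i$. The ports of the copies form the color class $I\times\Omega$. Add two
new poles $s^\pm$ in a new color. For each $w\in W$ add a \emph{chain} consisting of
\[
 \text{states }c(w,\ell,a)\quad(0\le\ell\le m),\qquad
 \text{gates }g(w,\ell,a,b)\quad(1\le\ell\le m),
\]
where $a,b\in\{\pm1\}$. Join $g(w,\ell,a,b)$ to the three vertices
\[
 c(w,\ell-1,a),\qquad s_{w(\ell)}^{\,b},\qquad c(w,\ell,ab),
\]
and join $c(w,m,a)$ to $s^{a\psi(w)}$. For each $\ell\ge1$, use one new color for all states in
position $\ell$ and another for all gates in position $\ell$. Use two more colors for the states
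$c(w,0,+)$ and the states $c(w,0,-)$, respectively.

Each chain is connected and has neighbors in every copy and at both new poles, so the resulting graph
$F'$ is connected. Beyond the copies it has $2+(6m+2)|W|\le10m|W|$ vertices and $(12m+2)|W|$ edges.
This gives sparsity and the stated values of $\rho$ and $\kappa$.

Let $\varphi$ be a color-preserving automorphism of $F'$. The copies $F_i$ are the components of the
subgraph induced by the old colors. Hence $\varphi$ maps each $F_i$ onto some $F_{\pi(i)}$ by a
color-preserving automorphism of $F$. This automorphism acts on ports as some $\gamma_i\in\Gamma$, and
it sends $s_i^b$ to $s_{\pi(i)}^{\varepsilon_ib}$, where $\varepsilon_i=\chi(\gamma_i)$.

The chains are the components of the subgraph induced by states and gates, so $\varphi$ maps the chain
of $w$ onto the chain of some $w'\in W$. The gates in position $\ell$ of the chain of $w$ have
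neighbors in $F_{w(\ell)}$ and in no other copy. Therefore $w'(\ell)=\pi(w(\ell))$ for all $\ell$. Thus
$w'=\pi w$, and in particular $\pi\in W$.

Put $\sigma_\ell=\varepsilon_{w(1)}\cdots\varepsilon_{w(\ell)}$, with $\sigma_0=1$. We claim that
\begin{equation}\label{eq:chain}
\begin{aligned}
 \varphi\bigl(c(w,\ell,a)\bigr)&=c(\pi w,\ell,a\sigma_\ell),\\
 \varphi\bigl(g(w,\ell,a,b)\bigr)&=g(\pi w,\ell,a\sigma_{\ell-1},b\varepsilon_{w(\ell)}).
\end{aligned}
\end{equation}
For states in position $0$ this follows from the colors. A gate in position $\ell$ is determined by its
neighboring state in position $\ell-1$ and its neighboring old pole. The formula for states in position
$\ell-1$ therefore gives the formula for gates in position $\ell$. The third neighbor of such a gate
then gives the formula for states in position $\ell$, which completes the induction.

The new pole adjacent to $c(w,m,a)$ is $s^{a\psi(w)}$, and by \eqref{eq:chain} its image is
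$s^{a\sigma_m\psi(\pi w)}$. So $\varphi$ multiplies the superscripts of the new poles by
$\psi(\pi)\prod_i\chi(\gamma_i)$, as required.

Conversely, let $\pi\in W$ and $\gamma_1,\ldots,\gamma_m\in\Gamma$ be given. Map $F_i$ onto
$F_{\pi(i)}$ by a color-preserving automorphism of $F$ inducing $\gamma_i$. Map the chains by
\eqref{eq:chain}, and multiply the superscripts of the new poles by $\psi(\pi)\prod_i\chi(\gamma_i)$.
This bijection preserves the colors and the three edges at each gate. It preserves the edges at the new
poles because $\sigma_m=\prod_i\chi(\gamma_i)$ for every $w$. Hence it is an automorphism.
\end{proof}

We next pass to uncolored graphs. Numbers of pendant vertices will encode the colors, the chiral set,
and a choice of one of the two poles.

\begin{lemma}[From good ports to common cards]\label{lem:cards}
Let $F$ be a sparse selector for $(\Omega,\Gamma,\chi)$, and put $K=(\kappa(F)+1)\rho(F)+1$. Let $X$ be
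a chiral set for which at least $(1-\delta)|\Omega|$ ports are good, where $0\le\delta<1$. For every
$n\ge2K|\Omega|$ there are connected nonisomorphic graphs $G,H$ on a common set of $n$ vertices, with
equal degree sequences and at most $n+K|\Omega|$ edges each, such that
\[
 G-x\cong H-x
\]
for at least $(1-\delta)n-K|\Omega|$ vertices $x$ that have degree one in both graphs.
\end{lemma}
\begin{proof}
Write $\kappa=\kappa(F)$, and number the colors other than the port color $1,\ldots,\kappa-1$. For
integers $t\ge\kappa+2$ and $p\ge0$, form $G$ from $F$ as follows.
\begin{itemize}
\item Attach $t-1$ leaves to each port in $X$ and $t$ leaves to each other port.
\item Attach $\kappa$ leaves to $s^+$, and $i$ leaves to each remaining vertex of color $i$.
\item Add $p$ vertices, each adjacent to the two poles and to nothing else.
\end{itemize}
Form $H$ in the same way with the roles of $s^+$ and $s^-$ exchanged, and forget the colors. We give
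the leaves at the ports the same names in both graphs.

The order is $N_0+t|\Omega|+p$, where $N_0\le(\kappa+1)|V(F)|$ does not depend on $t$ or $p$. Choose
$t$ and $p$ so that the order is $n$ and $0\le p<|\Omega|$. Then
\begin{equation}\label{eq:t}
 t|\Omega|>n-K|\Omega|\ge K|\Omega|,
\end{equation}
so $t>K\ge\kappa+2$, as required. Both graphs are connected, and by sparsity each has at most
$n+|V(F)|+p\le n+K|\Omega|$ edges. Since a good port exists, $\Gamma$ has an odd element. The two poles
therefore have the same degree in $F$, and the degree sequences of $G$ and $H$ coincide.

In either graph, $V(F)$ is exactly the set of vertices having a neighbor of degree one. An isomorphism
from $G$ to $H$ would thus restrict to an automorphism of $F$ that matches the numbers of attached
leaves. These numbers force it to preserve the colors, to exchange the poles, and to map $X$ onto $X$.
This contradicts the chirality of $X$. Hence $G\not\cong H$.

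Let $v$ be good for $X$, and let $x$ be one of its $t$ leaves. In both $G-x$ and $H-x$, the ports with
$t-1$ leaves are those of $X+v$. Some odd $\gamma$ preserves $X+v$, and $\gamma$ is induced by a
color-preserving automorphism of $F$ that exchanges the poles. Map leaves to leaves accordingly and fix
the $p$ added vertices. The result is an isomorphism from $G-x$ to $H-x$. By \eqref{eq:t}, the number
of such $x$ is at least $(1-\delta)t|\Omega|\ge(1-\delta)n-K|\Omega|$.
\end{proof}

It remains to choose the rounds. The copies of $Y$ must be rare within a row, so rows must be long.
The full symmetric group on a long row, as used in \cref{sec:two}, would make \cref{lem:selector} far
too expensive. A general linear group is much smaller and has enough symmetry: it is transitive on
independent tuples of each length, and almost every vector extends a short independent tuple.

Fix integers $h\ge1$ and $r\ge8$ and a prime power $q$. For $1\le j\le h$, let
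$U_j=\mathbb F_q^{d_j}$, where $d_j$ is the least integer such that
\begin{equation}\label{eq:U}
 |U_j|\ge2h\,q^r\,r^{h-j+1}.
\end{equation}
In particular $d_j>r$. Let $e_1,e_2,\ldots$ denote the standard basis. Starting from $\cS_0$, define
\[
 \cR_j=\cS_{j-1}\wr(U_j,\GL(U_j),1),\qquad
 \cS_j=\cR_j\wr(J,\Sym(J),\sgn),\qquad J=\{0,\ldots,r-1\}.
\]
The port set of $\cS_j$ is $\Omega_j=J\times U_j\times\Omega_{j-1}$.

We define sets $X_j,Y_j\subseteq\Omega_j$ recursively, beginning with $X_0=\varnothing$ and
$Y_0=\Omega_0$. In round $j$, for $0\le i\le r$, let $Z_i\subseteq U_j\times\Omega_{j-1}$ have block
$Y_{j-1}$ at each of $e_1,\ldots,e_i$ and block $X_{j-1}$ at every other vector. Listing the rows in
order, put
\[
 X_j=(Z_0,\ldots,Z_{r-2},Z_{r-1}),\qquad Y_j=(Z_0,\ldots,Z_{r-2},Z_r).
\]
For $j=1$ the rows of $X_j$ have consecutive sizes, which is the pattern of \citet{Iva26}.

\begin{lemma}[Good ports after $h$ rounds]\label{lem:rounds}
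The set $X_h$ is chiral, and at least $(1-2r^{-h})|\Omega_h|$ ports are good for it.
\end{lemma}
\begin{proof}
We first show by induction that $X_j$ and $Y_j$ are chiral and that $|Y_j|=|X_j|+1$. This is clear for
$j=0$. If it holds for $j-1$, then each $Z_i$ is chiral by \cref{lem:rules}(a), and $|Z_i|=|Z_0|+i$.
Hence the rows of $X_j$ have distinct sizes, as do the rows of $Y_j$, and (a) applies again.

Next we identify the ports that are passed on to the following round. Put $M_0=\Omega_0$ and
\[
 M_j=\bigl\{(r-1,u,\omega):u\notin\langle e_1,\ldots,e_{r-1}\rangle,\ \omega\in M_{j-1}\bigr\},
\]
where angle brackets denote linear span. Then $|M_j|\le r^{-j}|\Omega_j|$. We claim that
\begin{equation}\label{eq:M}
 v\in M_j\quad\Longrightarrow\quad v\notin X_j\text{ and }X_j+v\text{ is equivalent to }Y_j.
\end{equation}
This is immediate for $j=0$. Assume it for $j-1$, and consider a port $(i,u,\omega)\in\Omega_j$ with
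\begin{equation}\label{eq:generic}
 u\notin\langle e_1,\ldots,e_i\rangle\qquad\text{and}\qquad\omega\in M_{j-1}.
\end{equation}
The block of $Z_i$ at $u$ is $X_{j-1}$, so $(u,\omega)\notin Z_i$. The blocks of $Z_i+(u,\omega)$ at
$e_1,\ldots,e_i,u$ are equivalent to $Y_{j-1}$, and all its other blocks equal $X_{j-1}$. Some element
of $\GL(U_j)$ fixes $e_1,\ldots,e_i$ and sends $u$ to $e_{i+1}$. By \cref{lem:rules}(c),
$Z_i+(u,\omega)$ is equivalent to $Z_{i+1}$. For $i=r-1$, another application of (c) proves
\eqref{eq:M}. For $i\le r-2$, rows $i$ and $i+1$ of $X_j+(i,u,\omega)$ are equivalent, so the port is
good for $X_j$ by (d). Thus every port satisfying \eqref{eq:generic} is good for $X_j$ or lies in
$M_j$.

Let $\beta_j$ be the fraction of ports of $\Omega_j$ that are neither good for $X_j$ nor in $M_j$. Let
$\eta_j$ be the fraction that are not good for $Y_j$. We have $\beta_0=0$ and $\eta_0=1$. By
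\cref{lem:rules}(b) and the previous paragraph, a port $(i,u,\omega)$ counted by $\beta_j$ satisfies
one of the following:
\begin{itemize}
\item $u\in\{e_1,\ldots,e_i\}$, and $\omega$ is not good for $Y_{j-1}$;
\item $\omega$ is neither good for $X_{j-1}$ nor in $M_{j-1}$;
\item $u\in\langle e_1,\ldots,e_i\rangle$ and $\omega\in M_{j-1}$.
\end{itemize}
This gives the first inequality below. The second follows from (b) alone, since each row of $Y_j$ has
at most $r$ blocks $Y_{j-1}$ and its other blocks are $X_{j-1}$:
\begin{equation}\label{eq:rec}
 \beta_j\le\frac{r}{|U_j|}\eta_{j-1}+\beta_{j-1}+\frac{q^r}{|U_j|}r^{1-j},
 \qquad
 \eta_j\le\frac{r}{|U_j|}\eta_{j-1}+\beta_{j-1}+r^{1-j}.
\end{equation}

We deduce that $\beta_j\le(j/h)r^{-h}$ and $\eta_j\le3r^{1-j}$ for $0\le j\le h$. Both bounds hold for
$j=0$. Suppose they hold for $j-1$. Since $r\ge8$, we have $3r^2\le2^r\le q^r$, and \eqref{eq:U} gives
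\[
 \frac{r}{|U_j|}\eta_{j-1}\le\frac{3r^2}{|U_j|}r^{1-j}\le\frac{q^r}{|U_j|}r^{1-j}\le\frac{r^{-h}}{2h}.
\]
Substitution in \eqref{eq:rec} yields $\beta_j\le\beta_{j-1}+r^{-h}/h$ and
$\eta_j\le2r^{-h}+r^{1-j}\le3r^{1-j}$, which completes the induction. The fraction of ports not good
for $X_h$ is therefore at most $\beta_h+|M_h|/|\Omega_h|\le2r^{-h}$.
\end{proof}

We now choose the parameters. A large $r$ increases the gain in each round. A large $q$ lowers the
dimensions $d_j$ and so keeps the linear groups small.

\begin{theorem}[Overlap bound at every large order]\label{thm:main}
For every sufficiently large $n$ there are connected nonisomorphic graphs $G,H$ of order $n$, with
equal degree sequences and $n+o(n)$ edges, such that
\[
 b(G,H)\ge n-n\exp\Bigl(-(1-o(1))\sqrt{\ln n\,\ln\ln n}\Bigr).
\]
\end{theorem}
\begin{proof}
Let $h$ be large. Put $r=\lfloor h/(\ln h)^2\rfloor$, and let $q$ be the least power of $2$ with
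$\ln q\ge(\ln h)^2$. Then $r\ge8$ and $(r+1)\ln q=O(h)$. All implied constants in this proof are
absolute. By the minimality of $d_j$ in \eqref{eq:U},
\[
 \ln|U_j|\le(h-j+1)\ln h+O(h).
\]
It follows that
\[
 \ln|\Omega_h|=\sum_{j=1}^h\bigl(\ln r+\ln|U_j|\bigr)\le\tfrac12h^2\ln h+O(h^2)
\]
and
\[
 \ln|\GL(U_j)|\le d_j^2\ln q=\frac{(\ln|U_j|)^2}{\ln q}=O(h^2).
\]
Starting from the selector for $\cS_0$, apply \cref{lem:selector} twice in each round. We obtain a
sparse selector $F$ for $\cS_h$ with
\begin{align*}
 \rho(F)&\le3+10\sum_{j=1}^h\bigl(|\GL(U_j)|+r!\bigr)=e^{O(h^2)},\\
 \kappa(F)&=2+\sum_{j=1}^h\bigl(2|U_j|+2r+6\bigr)=e^{O(h\ln h)}.
\end{align*}
So the constant $K$ of \cref{lem:cards} is $e^{O(h^2)}$. Hence there is an absolute constant $c_0>0$
such that, for all large $h$,
\[
 K|\Omega_h|\,r^h\le N(h),\qquad\text{where }N(h)=\exp\bigl(\tfrac12h^2\ln h+c_0h^2\bigr).
\]

Given a large $n$, take the greatest $h$ with $N(h)\le n$. Then $K|\Omega_h|\le r^{-h}n\le n/2$. By
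\cref{lem:rounds}, we may apply \cref{lem:cards} with $X=X_h$ and $\delta=2r^{-h}$. It gives connected
nonisomorphic graphs $G,H$ of order $n$, with equal degree sequences, for which
\begin{equation}\label{eq:final}
 b(G,H)\ge(1-3r^{-h})\,n,\qquad n-1\le|E(G)|=|E(H)|\le(1+r^{-h})\,n.
\end{equation}
Since $N(h)\le n<N(h+1)$, we have $\ln n=(\frac12+o(1))h^2\ln h$ and $\ln\ln n=(2+o(1))\ln h$.
Therefore
\[
 h\ln r=(1-o(1))\,h\ln h=(1-o(1))\sqrt{\ln n\,\ln\ln n},
\]
and \eqref{eq:final} is the required bound.
\end{proof}

\begin{corollary}\label{cor:polylog}
For all large $n$ we have $B(n)\ge n-n/e^{\sqrt{\ln n}}$. In particular, for every fixed $c$,
\[
 n-B(n)=o\!\left(\frac{n}{(\ln n)^c}\right).
\]
\end{corollary}
\begin{proof}
The exponent in \cref{thm:main} eventually exceeds $\sqrt{\ln n}$ in absolute value, and
$\ln\ln n=o(\sqrt{\ln n})$.
\end{proof}

\begin{corollary}\label{cor:edge}
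For the graphs constructed in \cref{thm:main}, the multisets $\{G-e:e\in E(G)\}$ and
$\{H-e:e\in E(H)\}$ agree in all but $n\exp\bigl(-(1-o(1))\sqrt{\ln n\,\ln\ln n}\bigr)$ of their
$n+o(n)$ members.
\end{corollary}
\begin{proof}
Each vertex $x$ supplied by \cref{lem:cards} is a leaf. Deleting its edge from $G$ and from $H$ gives
$G-x$ and $H-x$, each together with an isolated vertex. Distinct leaves give distinct edges, so by
\eqref{eq:final} at most $4r^{-h}n$ edges of each graph remain unmatched.
\end{proof}

\section{Comparison with the fixed-\texorpdfstring{$r$}{r} families}\label{sec:comparison}
\citet{Iva26} states his theorem for fixed $r$, so a comparison requires letting $r$ vary. For even
$r\ge4$ and $t\ge1$, his graphs have order
\[
 n=rt+\frac{r(r+1)}2+C_r,\qquad C_r=\binom r2+\frac{r!}{2(r/2)!},
\]
and his theorem matches all but $t+C_r+1$ of their cards. This number is at least $n/r$. Also
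$n\ge C_r=\exp((\frac12+o(1))r\ln r)$, which forces $r\le(2+o(1))\ln n/\ln\ln n$. The middle row of
\cref{tab:comparison} follows.

\begin{table}[h]
\centering
\caption{The fraction of cards left unmatched by each lower bound on $B(n)$.}
\label{tab:comparison}
\begin{tabular}{@{}ll@{}}
\toprule
construction & unmatched fraction \\
\midrule
\citet{BBF10} & $\frac13+o(1)$ \\[2pt]
\citet{Iva26}, any $r$ and $t$ & at least $(\frac12-o(1))\ln\ln n/\ln n$ \\[2pt]
\cref{thm:main} & at most $\exp\bigl(-(1-o(1))\sqrt{\ln n\,\ln\ln n}\bigr)$ \\
\bottomrule
\end{tabular}
\end{table}

In a single round, the unmatched fraction is about $1/r$ and the graph recording the sign has order
$e^{\Theta(r\ln r)}$. With $h$ rounds, the fraction is about $r^{-h}$, while no sign of a permutation
of more than $r$ objects is ever recorded. The main cost is now the length of the rows, which contributes
about $\frac12h^2\ln r$ to $\ln n$. This quadratic dependence on $h$ accounts for the square root in
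\eqref{eq:main}. The improvement is asymptotic: our graphs are very large, and we do not improve on
Ivanov's $78$-vertex example. None of the proofs relies on computation.

\section{Related work}\label{sec:related}
For background on reconstruction see \citet{BH77}, and for questions about the number of cards needed
see \citet{AFLM10}. The starting point of this paper is \citet{Iva26}. From it we take the use of a
sign to separate two graphs, the consecutive sizes that allow one deletion to hide that sign, and the
terms ``port'' and ``selector''. The gates in \cref{lem:selector} are those of \citet{CFI92}, and
realizing a permutation group on part of the vertex set of a graph is a classical technique
\citep{Bou69}. What is added here is the reuse of unmatched cards as building blocks for further
rounds, together with the linear groups that keep those rounds small. The supercards of
\citet{BF18super} give another way to obtain common cards from automorphisms.

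Several neighboring results concern different quantities. \citet{GGS21} showed that, for large $n$,
the number of edges is determined even when $\sqrt n/20$ cards are missing. Our pairs have the same
number of edges, so they say nothing about the sharpness of that result. \citet{Nyd92} constructed
nonisomorphic graphs that have the same induced subgraphs, with multiplicities, on any prescribed
fraction less than one of the vertices. There the cards are smaller, but none is missing.
\citet{Iva26b} obtained a polylogarithmic deficit for chains of successive deletions of pseudosimilar
vertices, which is a property of a single graph. For tournaments, \citet{Sto77} showed that two
nonisomorphic examples can have identical decks.

\section{Conclusion}\label{sec:conclusion}
Nesting the parity construction lowers the known upper bound on the unmatched fraction $1-B(n)/n$ from
order $\ln\ln n/\ln n$ to $\exp(-(1-o(1))\sqrt{\ln n\,\ln\ln n})$, at every large order. The resulting
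bound on $n-B(n)$ is still $n^{1-o(1)}$, and the Reconstruction Conjecture is untouched. We do not know
whether $B(n)\ge n-n^{1-\varepsilon}$ for some fixed $\varepsilon>0$. Within the present method, the
obstacle is that deletions inside the copies of $Y_{j-1}$ are not recovered by later rounds, which is
why the rows must be long.

\end{document}
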